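\documentclass[11pt]{article}
\usepackage[a4paper, left=1in, right=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,indentfirst}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{statement}{Statement}

\newcommand{\PP}{\mathcal{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}

\title{A short proof of the upper bound for the number of minimal polynomials with small derivative at a root}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kudin and Vasilyev proved that at most $c_1(n)Q^{n+1-v/7}$ minimal polynomials $P$ of degree $n$ and height at most $Q$ have a root $\al\in(-\frac12,\frac12)$ with $|P'(\al)|<Q^{1-v}$, provided that $1.4\le v\le\frac{7}{16}(n+1)$ and $Q$ is large. We give a short elementary proof, which yields $v/2$ in place of $v/7$ for all $0\le v\le\frac23(n+1)$. The polynomials with a root in a given short interval are counted in two ways in terms of the dimension of their linear span, and this dimension cancels when the two bounds are multiplied. A small addition to the argument replaces $v/7$ by $v$ throughout the original range.
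\end{abstract}

\section{Introduction}

In the metric theory of Diophantine approximation one often has to cover the set of points at which some integer polynomial $P$ is small. Near a root $\al$ the length of the covering interval is governed by $|P'(\al)|^{-1}$, so one needs to know how rarely $|P'(\al)|$ is small. R.~Baker \cite{Baker} used an estimate of this kind to bound the Hausdorff dimension of sets of well approximable numbers.

We follow the notation of \cite{KV}. The height $H(P)$ is the largest absolute value of a coefficient of $P$, and $\mu_d$ is Lebesgue measure on $\R^d$. We write $f\ll_n g$ if $f\le cg$ with $c>0$ depending only on $n$. The space $\Q[x]_{\le m}$ consists of the rational polynomials of degree at most $m$, including zero, and polynomials are identified with their coefficient vectors. For $D\subseteq\R$ let $\PP_n(Q,v,D)$ be the set of primitive irreducible $P\in\Z[x]$ with positive leading coefficient, $\deg P=n$ and $H(P)\le Q$, for which
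\[
P(\al)=0,\qquad |P'(\al)|<Q^{1-v}\qquad\text{for some }\al\in D.
\]
Put $I_0=(-\frac12,\frac12)$.

Bernik, Vasiliev and Kudin \cite{BVK} showed that $\#\PP_n(Q,v,I_0)\ll_n Q^{n+1-v}$ for $0\le v\le\frac32$. In the other direction, Kudin \cite{Kudin} obtained a lower bound of order $Q^{n+1-2v}$ for $0\le v\le\frac13(n+1)$, with an extra constant factor in the condition on the derivative. The following upper bound allows $v$ to grow with $n$.

\begin{theorem}[Kudin and Vasilyev {\cite[Theorem 3]{KV}}]\label{th:KV}
Let $n\ge3$. There are $c_1(n)>0$ and $Q_0(n)>0$ such that, whenever $Q>Q_0(n)$ and $1.4\le v\le\frac7{16}(n+1)$,
\[
\#\PP_n(Q,v,I_0)\le c_1(n)Q^{n+1-\gamma v},\qquad \gamma=\tfrac17.
\]
\end{theorem}

The proof in \cite{KV} selects an interval in which many points are far from all algebraic numbers of bounded degree and height. It then constructs a sequence of auxiliary polynomials, extracts a small divisor from each by a sharpened form of a lemma of Gelfond \cite{Gelfond}, and compares these divisors by means of resultants. Vasilyev and Kudin \cite{VK} later reached $\gamma=\frac35$ for $1.5\le v\le\frac12(n+1)$, again through an improvement of Gelfond's lemma. None of these steps is needed for the following statement, which contains Theorem~\ref{th:KV}.

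\begin{theorem}\label{th:main}
For $n\ge2$, $Q\ge1$ and $0\le v\le\frac23(n+1)$ we have
\[
\#\PP_n(Q,v,I_0)\ll_n Q^{n+1-v/2}.
\]
\end{theorem}

The idea is as follows. Suppose that at least two of our polynomials have their root $\al$ in a given interval of length $Q^{-v}$, and that all such polynomials span a subspace of codimension $k$ in $\Q[x]_{\le n}$. Trivially their number is $\ll_n Q^{n+1-k}$. On the other hand, irreducibility forces their multiples by $1,x,\dots,x^k$ to span all of $\Q[x]_{\le n+k}$. In that space lattice points can therefore be counted by volume, and this gives the bound $\ll_n Q^{n+1+k-3v}$. The geometric mean of the two bounds does not involve $k$.

The proof of Theorem~\ref{th:main}, and hence of Theorem~\ref{th:KV}, occupies Sections~\ref{sec:aux} and~\ref{sec:main}. Section~\ref{sec:sharp} is a supplement, in which both counts are refined.

\begin{theorem}\label{th:sharp}
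Under the assumptions of Theorem~\ref{th:main},
\[
\#\PP_n(Q,v,I_0)\ll_n Q^{\,n+1-2v+\frac{9v^2}{4(n+1)}}.
\]
\end{theorem}

This gives $\gamma=\frac78$ for $v\le\frac12(n+1)$, and $\gamma=1$ for $v\le\frac49(n+1)$. Since $\frac7{16}<\frac49$, Theorem~\ref{th:KV} holds with $\gamma=1$, the value anticipated in \cite{KV}.

The subdivision of $I_0$ and the Taylor estimate \eqref{eq:taylor} are taken from \cite{KV}. Our two lemmas are also known. Lemma~\ref{lm:count} is a weak form of an inequality of Blichfeldt \cite{Blichfeldt}; see Fr\k{a}czyk, Harcos and Maga \cite[Theorem 7]{FHM}, who use it in counting elements of a number field according to the rank of their span. Lemma~\ref{lm:span} is a special case of a result of Po\"els \cite[Lemma 5.2 and Corollary 5.3]{Poels}, who used the multiples of many polynomials at once in his work on Wirsing's problem. What we add is the double count that combines them. Both lemmas have short proofs in the form needed here, and we include these.

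\section{Auxiliary statements}\label{sec:aux}

\begin{lemma}\label{lm:count}
Let $B\subset\R^d$ be compact, convex and symmetric about the origin. If $B$ contains $d$ linearly independent integer points, then
\[
\#(B\cap\Z^d)\le(d+1)^d\mu_d(B).
\]
\end{lemma}

\begin{proof}
Call these points $e_1,\dots,e_d$. For any $y=\sum t_ie_i\in\R^d$, the integer point $z=\sum\lfloor t_i\rfloor e_i$ satisfies $z-y\in dB$. Hence $y+(d+1)B$ contains $z+B$, and so contains at least $\#(B\cap\Z^d)$ integer points. The mean number of integer points in $y+(d+1)B$, taken over $y\in[0,1)^d$, equals $\mu_d((d+1)B)$.
\end{proof}

\begin{lemma}\label{lm:span}
Let $V\subseteq\Q[x]_{\le n}$ be a subspace of dimension $n+1-k\ge2$ that contains an irreducible polynomial $P$ of degree $n$. Then
\[
V+xV+\dots+x^kV=\Q[x]_{\le n+k}.
\]
\end{lemma}

\begin{proof}
Put $V_j=V+xV+\dots+x^jV$, and let $W_j$ be the image of $V_j$ in the field $K=\Q[x]/(P)$, which has dimension $n$ over $\Q$. Then $\dim W_0=n-k\ge1$ and $W_{j+1}=W_j+xW_j$. If $W_{j+1}=W_j$, then $W_j$ is a non-zero ideal of $K$, so $W_j=K$. Thus the dimension of $W_j$ increases at each step until it reaches $n$, and $W_k=K$.

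Any $F\in\Q[x]_{\le n+k}$ can therefore be written as $F=G+AP$ with $G\in V_k$ and $A\in\Q[x]$. Comparing degrees gives $\deg A\le k$, so $AP\in V_k$ as well.
\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{sec:main}

Divide $I_0$ into $\lceil Q^v\rceil\le2Q^v$ intervals of length at most $Q^{-v}$. Let $J$ be one of them, and put $S=\PP_n(Q,v,J)$ and $N=\#S$. It suffices to prove that
\begin{equation}\label{eq:goal}
N\ll_n Q^{n+1-3v/2}.
\end{equation}
The exponent is non-negative, so we may assume that $N\ge2$. Let $V$ be the span of $S$ over $\Q$, and write $\dim V=n+1-k$. Distinct minimal polynomials are not proportional, so $\dim V\ge2$ and $0\le k<n$.

An element of $V$ is determined by a suitable fixed set of $n+1-k$ of its coefficients. This gives the first count,
\begin{equation}\label{eq:first}
N\le(2Q+1)^{n+1-k}\ll_n Q^{n+1-k}.
\end{equation}

For the second count, fix $\xi\in J$ and define a norm on $\R[x]$ by
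\[
\|F\|=\max\bigl\{H(F),\ Q^{v}|F'(\xi)|,\ Q^{2v}|F(\xi)|\bigr\}.
\]
Since $|\xi|<1$ and $(xF)'=F+xF'$, we have $\|xF\|\le2\|F\|$. Each $P\in S$ has a root $\al$ with $|\xi-\al|\le Q^{-v}$ and $|P'(\al)|<Q^{1-v}$, and $|P''|\ll_n Q$ on $I_0$. Taylor's formula at $\al$ gives $|P'(\xi)|\ll_n Q^{1-v}$ and $|P(\xi)|\ll_n Q^{1-2v}$. So there is a constant $c=c(n)\ge1$ such that
\begin{equation}\label{eq:taylor}
\|P\|\le cQ\qquad\text{for all }P\in S.
\end{equation}

\begin{statement}\label{st:volume}
For $T\ge2^ncQ$, the number of $F\in\Z[x]$ with $\deg F\le n+k$ and $\|F\|\le T$ is $\ll_n T^{n+1+k}Q^{-3v}$.
\end{statement}

\begin{proof}
Put $d=n+1+k\le 2n$, and let $B\subset\R^d$ be the set of real polynomials $F=\sum_{i=0}^{n+k}a_ix^i$ with $\|F\|\le T$. The integer polynomials $x^jP$ with $P\in S$ and $0\le j\le k$ lie in $B$ by \eqref{eq:taylor}. By Lemma~\ref{lm:span}, $d$ of them are linearly independent, so Lemma~\ref{lm:count} applies to $B$.

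For $F\in B$, each of $a_2,\dots,a_{n+k}$ lies in $[-T,T]$. Once these are fixed, the bound on $F'(\xi)$ confines $a_1$ to an interval of length $2TQ^{-v}$. The bound on $F(\xi)$ then confines $a_0$ to an interval of length $2TQ^{-2v}$. Hence $\mu_d(B)\le(2T)^dQ^{-3v}$.
\end{proof}

Take $T=2^ncQ$. All elements of $S$ are among the polynomials counted in Statement~\ref{st:volume}, so
\begin{equation}\label{eq:second}
N\ll_n Q^{n+1+k-3v}.
\end{equation}
The product of \eqref{eq:first} and \eqref{eq:second} is $N^2\ll_n Q^{2(n+1)-3v}$, which is \eqref{eq:goal}. This proves Theorem~\ref{th:main}, and with it Theorem~\ref{th:KV}. \qed

\section{Proof of Theorem \ref{th:sharp}}\label{sec:sharp}

We keep the notation of Section~\ref{sec:main} and put
\[
m=n+1,\qquad z_0=m-3v+\frac{9v^2}{4m}=\Bigl(\sqrt m-\frac{3v}{2\sqrt m}\Bigr)^2.
\]
It suffices to show that $N\ll_n Q^{z_0}$, and again we may assume that $N\ge2$.

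Among the non-zero integer polynomials of degree at most $n$, choose $R$ with the least norm $h=\|R\|$. Then $1\le h\le cQ$. Take $\la\in[0,1]$ with $Q^\la=\max\{1,Q/h\}$, so that $Q\le hQ^\la\le cQ$.

\begin{statement}\label{st:refined}
We have $N\ll_n Q^{(m-k)\la}$ and $N\ll_n Q^{m-3v+k(1-\la)}$.
\end{statement}

\begin{proof}
In the real span of $S$, which has dimension $m-k$, the open balls of radius $h/2$ centred at the elements of $S$ are disjoint. They lie in the ball of radius $2cQ$ about the origin. Comparing volumes gives $N\le(4cQ/h)^{m-k}$, and the first bound follows.

For the second bound, consider the polynomials
\[
P+x^{n+1-\deg R}R\sum_{j=0}^{k-1}g_jx^j,\qquad P\in S,\quad g_j\in\Z,\quad |g_j|\le Q^\la.
\]
They are pairwise distinct, because a non-zero multiple of $x^{n+1-\deg R}R$ has degree greater than $n$. So there are at least $NQ^{k\la}$ of them. Each has degree at most $n+k$ and norm at most $cQ+k2^{n+k}hQ^\la\ll_n Q$. Statement~\ref{st:volume} now gives $NQ^{k\la}\ll_n Q^{m+k-3v}$.
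\end{proof}

Put $z=(m-k)\la$, so that $0\le z\le m$. If $z\le z_0$, the first bound of Statement~\ref{st:refined} is enough. If $z>z_0$, then $0\le\sqrt m-\sqrt z<\frac{3v}{2\sqrt m}$, since $v\le\frac23m$. The inequality of arithmetic and geometric means gives $(m-k)+m\la\ge2\sqrt{mz}$, and therefore
\[
k(1-\la)=m+z-\bigl((m-k)+m\la\bigr)\le\bigl(\sqrt m-\sqrt z\bigr)^2\le\frac{9v^2}{4m}.
\]
In this case the second bound gives $N\ll_n Q^{z_0}$. Summing over the at most $2Q^v$ intervals $J$ proves Theorem~\ref{th:sharp}. \qed

\begin{thebibliography}{9}

\bibitem{Baker}
R. Baker, \emph{Sprindzuk's theorem and Hausdorff dimension}, Mathematika 23 (1976), no.~2, 184--197.

\bibitem{BVK}
V. Bernik, D. Vasiliev, A. Kudin, \emph{On the number of integral polynomials of given degree and bounded height with small value of derivative at root of polynomial}, Trudy Instituta Matematiki 22 (2014), no.~2, 3--8.

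\bibitem{Blichfeldt}
H.F. Blichfeldt, \emph{Notes on geometry of numbers}, Bull. Amer. Math. Soc. 27 (1921), 150--153.

\bibitem{FHM}
M. Fr\k{a}czyk, G. Harcos, P. Maga, \emph{Counting bounded elements of a number field}, Int. Math. Res. Not. (2022); arXiv:1907.01116.

\bibitem{Gelfond}
A.O. Gelfond, \emph{Transcendental and Algebraic Numbers} [in Russian], Moscow, 1952.

\bibitem{Kudin}
A. Kudin, \emph{Lower bound of the number of integral polynomials of a given degree with a small derivative at the root}, Proc. Nats. Akad. Nauk Belarusi, Ser. Phys. Math. 4 (2014), 112--115.

\bibitem{KV}
A. Kudin, D. Vasilyev, \emph{Counting real algebraic numbers with bounded derivative of minimal polynomial}, arXiv:1811.10664 (2018).

\bibitem{Poels}
A. Po\"els, \emph{On approximation to a real number by algebraic numbers of bounded degree}, Ann. of Math. (2) 201 (2025); cited with the numbering of arXiv:2405.08341.

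\bibitem{VK}
D.V. Vasilyev, A.S. Kudin, \emph{On upper bounds for the number of minimal polynomials with bounded derivative at a root}, Chebyshevskii Sbornik 20 (2019), no.~2, 47--54.

\end{thebibliography}
\end{document}
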